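# A one-page proof of the conflict-free colouring bounds for planar and outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhyravarapu and Kalyanasundaram proved that every planar graph without isolated vertices has a partial conflict-free colouring of its open neighbourhoods with five colours, and hence a complete one with six. They also proved that four colours suffice for a complete colouring of an outerplanar graph. The first proof uses the Four Colour Theorem, and the second is a long case analysis. We prove both results by one elementary argument, which also gives the more general theorem of Huang, Guo and Yuan. It consists of a short induction, an observation about a longest path, and a contraction.

## 1. Introduction

Graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$.

A *partial conflict-free $k$-colouring* assigns colours from $\{1,\dots,k\}$ to some of the vertices so that, for every vertex $v$ (coloured or not), some colour appears exactly once in $N(v)$. It is *complete* if all vertices are coloured. Giving one new colour to all uncoloured vertices turns a partial $k$-colouring into a complete $(k+1)$-colouring.

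Our target is the main theorem of [2], together with its outerplanar companion.

**Theorem A** (Bhyravarapu and Kalyanasundaram [2]). *Let $G$ have no isolated vertices.*

1. *If $G$ is planar, it has a partial conflict-free 5-colouring, and hence a complete conflict-free 6-colouring.*
2. *If $G$ is outerplanar, it has a complete conflict-free 4-colouring.*

We obtain it from the following statement, which we prove from scratch.

**Theorem B** (Huang, Guo and Yuan [5]). *If $G$ has no isolated vertices and every minor of $G$ is properly $k$-colourable, then $G$ has a partial conflict-free $k$-colouring.*

### Previous results

The known bounds for planar graphs are as follows.

| Source | Partial | Complete |
|---|---|---|
| Abel et al. [1] | 8 | 9 |
| Bhyravarapu and Kalyanasundaram [2] | 5 | 6 |
| Huang, Guo and Yuan [5] | 4 | 5 |
| Hliněný and Málik [4] | 4 | 4 |

The last row is optimal. Each of the last three papers yields Theorem A.

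- The planar proof in [2] spends one colour on a maximal distance-3 set and applies the Four Colour Theorem to a minor. With the Five Colour Theorem instead, it would miss Theorem A(1) by one colour. The same extra colour makes it miss Theorem A(2), which is proved separately using block decompositions, ear decompositions and several pages of cases.
- The seven-page note [5] removes the extra colour by proving Theorem B.
- The twenty-page paper [4] uses a refined Gallai–Edmonds decomposition and the Four Colour Theorem.

### What is new

The contribution is the proof in Section 2; the bounds are not new. That proof takes about a page and invokes no outside result. In particular, it needs no maximum matching, no alternating paths and no decomposition theorem. Theorem A then follows from the Five Colour Theorem and the 3-colourability of outerplanar graphs, whose short proofs are recalled in Section 3. The whole proof of Theorem A can therefore be checked by hand.

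I did not have access to the full text of [5], so the comparison with that note rests on its statement and length. The optimal complete bound of [4] and the separate results of [2] on Kneser graphs are not treated here.

Several ingredients have precedents. Contracting a vertex into the neighbour that is to supply its unique colour comes from [1] and is also used in [2]. Matchings are used for this problem in [4]. The relation called "serving" below appears as the "free neighbour" relation of Lee, Loh and Sudakov [7], and is closely related to partitions into induced stars [3, 8]. Deleting the first two vertices of a longest path is familiar from proofs of Sumner's theorem on perfect matchings in claw-free graphs [9].

## 2. Proof of Theorem B

An edge **serves** a vertex $v$ if exactly one of its two ends is adjacent to $v$. In particular, every edge serves both of its own ends. A matching serves $v$ if one of its edges does. An edge that serves $v$ in an induced subgraph also serves $v$ in the whole graph.

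The idea is to find a matching that serves every vertex and to give both ends of each matching edge the same colour. The first lemma finds a matching that misses at most one vertex.

**Lemma 1.** *For every connected graph $G$ and every vertex $r$, some matching serves all vertices except possibly $r$.*

*Proof.* We use induction on the number of vertices. In each component $C$ of $G-r$, choose a neighbour $r_C$ of $r$ and, by induction, a matching of $C$ that serves all vertices of $C$ except possibly $r_C$. Let $M$ be the union of these matchings (empty if $r$ is the only vertex).

If $M$ serves every $r_C$, we are done. Otherwise some $r_C$ is unserved, hence unmatched, and we add the edge $rr_C$ to $M$. This edge serves $r_C$. It also serves every other $r_D$, since $r_D$ is adjacent to $r$ but not to $r_C$. ∎

The second lemma takes care of the missed vertex. Call two vertices $x,y$ **twins** if $N[x]=N[y]$.

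**Lemma 2.** *Every connected graph $G$ with at least two vertices has an edge $xy$ such that $x,y$ are twins or $xy$ serves a vertex in each component of $G-x-y$.*

*Proof.* Let $x,y$ be the first two vertices of a longest path $P$, and suppose they are not twins. Then $G\ne K_2$, so $P=xyz\ldots$ has a third vertex $z$. All neighbours of $x$ lie on $P$, and each component of $G-x-y$ contains a neighbour of $x$ or of $y$.

If $xz$ is not an edge, then $xy$ serves $z$. A component not containing $z$ is disjoint from $P$, so it contains a neighbour of $y$ and no neighbour of $x$. That neighbour of $y$ is served by $xy$.

If $xz$ is an edge, then $yxz\ldots$ is also a longest path, so all neighbours of $y$ lie on $P$ too. Hence $G-x-y$ has only one component. It contains a vertex served by $xy$, because $x,y$ are not twins. ∎

*Proof of Theorem B.* We may assume that $G$ is connected. Take $xy$ from Lemma 2. In each component of $G-x-y$ choose a root: a vertex served by $xy$ if $x,y$ are not twins, and any neighbour of $x$ if they are. Apply Lemma 1 to each component and its root, and let $M$ consist of the resulting matchings together with $xy$. Then $M$ serves every vertex, except possibly some neighbours of $x$ when $x,y$ are twins.

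Call the pairs of $M$ **cores**, with one exception: if $x,y$ are twins, use the two cores $\{x\}$ and $\{y\}$ in place of $\{x,y\}$. For each vertex $v$, choose a matched neighbour $f(v)$ as follows.

- If $v$ is matched, let $f(v)$ be its partner.
- If $v$ is unmatched but served, choose an edge of $M$ serving $v$, and let $f(v)$ be its end adjacent to $v$.
- If $v$ is unserved, let $f(v)=x$. In this case $\{x\}$ is a core.

In all three cases,

$$f(v)\text{ is the only neighbour of }v\text{ in the core containing }f(v).\tag{$*$}$$

Contract each core to a single vertex, and contract each unmatched vertex $v$ into the core containing $f(v)$. This gives a minor $H$ of $G$ with one vertex for each core. Properly $k$-colour $H$. In $G$, give each matched vertex the colour of its core, and leave the unmatched vertices uncoloured.

Let $v$ be any vertex, and let $w\ne f(v)$ be a coloured neighbour of $v$. By $(*)$, the vertices $w$ and $f(v)$ lie in different cores. These cores are adjacent in $H$. Indeed, if $v$ was merged with $f(v)$, the edge $vw$ joins them. Otherwise $v$ and $f(v)$ are the twins $x,y$, so $f(v)w$ is an edge joining them.

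Thus $w$ and $f(v)$ have different colours, and the colour of $f(v)$ appears exactly once in $N(v)$. ∎

## 3. Proof of Theorem A

Minors of planar graphs are planar, and minors of outerplanar graphs are outerplanar. It remains to recall two classical facts.

*Planar graphs are properly 5-colourable.* We give the standard contraction proof (see [6]), by induction on the number of vertices. By Euler's formula, some vertex $v$ has degree at most 5. If its degree is at most 4, colour $G-v$. If its degree is 5, it has two non-adjacent neighbours $a,b$, since $K_5$ is not planar. Contract $va$ and $vb$ and colour the smaller graph. This gives a proper colouring of $G-v$ in which $a$ and $b$ have the same colour. In both cases at most four colours appear on $N(v)$, so a colour remains for $v$.

*Outerplanar graphs are properly 3-colourable.* Every nonempty outerplanar graph has a vertex of degree at most 2. Delete it, colour the rest by induction, and put it back.

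Theorem B now gives a partial conflict-free 5-colouring when $G$ is planar, and a partial conflict-free 3-colouring when $G$ is outerplanar. One further colour makes these complete colourings with 6 and 4 colours, respectively. ∎

## 4. Remarks

**The Five Colour Theorem is exactly the input required.** Theorem A(1) implies it, by the construction applied to $K_4$ in [2]. Given a planar graph $F$, subdivide every edge once and attach a leaf to every original vertex. In a partial conflict-free colouring of the resulting planar graph, the leaves force all original vertices to be coloured. The subdividing vertices then force the two ends of each edge of $F$ to have different colours. So $F$ is properly coloured.

**The optimal partial bound.** If the Four Colour Theorem is allowed, Section 2 with $k=4$ gives the planar bounds of [5]: four colours for partial colourings and five for complete ones.

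**The exception for twins is needed.** No matching of a triangle serves all three vertices. The proof shows that leaving a single pair of twins uncontracted overcomes every obstruction of this kind in a connected graph.
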